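\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,enumitem}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\sic}[1]{\ensuremath{\Sigma_{#1}}}
\newcommand{\pic}[1]{\ensuremath{\Pi_{#1}}}
\newcommand{\bsc}[1]{\ensuremath{\mathcal{B}\Sigma_{#1}}}
\newcommand{\lsi}[2]{\lesssim^{#1}_{#2}}
\newcommand{\eqi}[2]{\cong^{#1}_{#2}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Ini}{\mathrm{Init}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\dia}{{\diamond}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

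\title{Quantifier Alternation for Infinite Words:\\ Separation at All Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study the separation problem for the levels \sic{i} and \bsc{i} of the
  quantifier alternation hierarchy of first-order logic over infinite words.
  Beyond level one, algorithms were known for \sic2 and \sic3.

  We prove that for every $i\geq2$, separation for \sic{i} (resp.\ \bsc{i}) over
  infinite words is logspace equivalent to separation for the same class over
  finite words, the inputs being nondeterministic automata. Together with the
  recent solution of the finite word case, this makes separation and membership
  decidable at all levels over infinite words. It also shows that
  \sic2-separation is \textsc{PSpace}-complete for B\"uchi automata, and that
  \bsc2-separation takes polynomial time over a fixed alphabet.
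\end{abstract}

\maketitle

\section{Introduction}

Over finite and over infinite words, finite automata and monadic second-order
logic define the same languages. A standard way to understand a fragment of this
logic is to solve its \emph{membership} problem, that is, to decide whether a
given regular language is definable in the fragment. For first-order logic, this
was done by Sch\"utzenberger~\cite{sfo} and McNaughton and Papert~\cite{mnpfo}
for finite words, and by Perrin~\cite{pfo} for infinite words.

First-order sentences are classified further by their number of quantifier
blocks. This yields the strict hierarchy
$\sic1\subsetneq\bsc1\subsetneq\sic2\subsetneq\bsc2\subsetneq\cdots$
\cite{bk,thomas}. Progress on it has come from problems more general than
membership. \emph{Separation} asks whether some definable language contains one
regular language and avoids another, and \emph{covering} extends this question to
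several inputs. Over finite words, separation was solved for
\sic2~\cite{pzqalt}, for \sic3~\cite{place} and for \bsc2~\cite{pzdd2}, and
membership for \bsc3~\cite{pzdd3}. Very recently, covering was shown to be
decidable at all integer levels of the dot-depth hierarchy~\cite{dd}.

Less is known for infinite words. Membership is decidable for \sic2~\cite{dk}.
The closest work to ours is that of Pierron, Place and Zeitoun~\cite{ppz}, who
solved separation for \sic2 and \sic3, and membership for \bsc2. The last result
was found independently by Kufleitner and Walter~\cite{kw}. Each algorithm
of~\cite{ppz} is specific to its level. Moreover, the one for \sic3 needs more
information about finite words than separation provides directly, namely mixed
chains of length three.

We show that the two settings have exactly the same difficulty. For every
$i\geq2$, we turn two B\"uchi automata, in logarithmic space, into two automata
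over finite words whose languages are \sic{i}-separable if and only if the
original ones are. We do the same for \bsc{i}, where the construction also
handles covering. Hence both algorithms and complexity bounds transfer from
finite to infinite words, with no change of level.

The usual encoding of an infinite word $uvvv\cdots$ by the finite word
$u\$v$~\cite{cnp} is not suitable for this purpose. For large $N$ and
$y=(ab)^Na$, the infinite words $yyy\cdots$ and $y^Nababab\cdots$ satisfy the
same \bsc2 sentences of small rank. Yet a \sic2 sentence can test on $u\$v$
whether $vv$ contains $aa$. In general, a sentence of level $i$ sees the period
of an infinite word only as well as level $i-1$ does. Our encodings reproduce
this loss of one level inside finite words.

Several ideas come from earlier work. The use of logical preorders, and the shape
of the pairs in Section~\ref{sec:sigma}, are taken from~\cite{pzqalt,ppz}.
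Decorating words with tags that a logic cannot read is an idea used
in~\cite{pzcomp}. The way we hide a factor between two regions in
Section~\ref{sec:bsigma} is inspired by Knast's identity for dot-depth
one~\cite{knast}.

\section{Presentation of the Problem}\label{sec:problem}

\subsection{The Quantifier Alternation Hierarchy}

We follow the terminology of~\cite{ppz}. Given a finite alphabet $A$, a
\emph{word} is an element of $A^*$, and an \emph{$\omega$-word} is an infinite
sequence of letters. Sets of words are \emph{languages} and sets of
$\omega$-words are \emph{$\omega$-languages}. For a nonempty word $u$, we write
$u^\infty$ for $uuu\cdots$.

First-order formulas quantify over positions, and use the order $<$ and one unary
predicate per letter. The classes $\sic0=\pic0$ consist of the quantifier-free
formulas. The class \sic{i+1} is the closure of \pic{i} under $\wedge$, $\vee$
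and $\exists$, and \pic{i+1} is the closure of \sic{i} under $\wedge$, $\vee$ and
$\forall$. Over nonempty words and over $\omega$-words, this agrees with the
definition by prenex forms. Finally, \bsc{i} is the Boolean closure of \sic{i}.

\subsection{Decision Problems}

Let $\Fs$ be a level. Each problem below has a language version, whose inputs are
nondeterministic finite automata (NFAs), and an $\omega$-language version, whose
inputs are nondeterministic B\"uchi automata.
\begin{itemize}[label=--]
\item \emph{Membership}: is $L$ definable in $\Fs$?
\item \emph{Separation}: is $L_1$ \emph{$\Fs$-separable} from $L_2$, that is, does
  some $\Fs$-definable set contain $L_1$ and avoid $L_2$?
\item \emph{Covering}: is $(L_1,\dots,L_m)$ \emph{$\Fs$-coverable}, that is, is
  $L_1$ contained in a finite union of $\Fs$-definable sets, each of which avoids
  one of $L_2,\dots,L_m$? Here $m\geq2$.
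\end{itemize}
Separation is the case $m=2$ of covering, and membership is separation from the
complement. For \sic1 and \bsc1, separation is already known to be decidable in
both settings (see~\cite[Section~2]{ppz}), so we consider $i\geq2$. Our main
result is the following.

\begin{theorem}\label{thm:main}
  Let $i\geq2$.
  \begin{enumerate}[label=$\alph*)$]
  \item For $\Fs\in\{\sic{i},\bsc{i}\}$, the $\omega$-language and the language
    separation problems for $\Fs$ reduce to each other by logspace many-one
    reductions.
  \item The $\omega$-language and the language covering problems for \bsc{i}
    reduce to each other by many-one reductions that preserve $m$. For fixed $m$,
    they are logspace reductions.
  \end{enumerate}
  The reductions add at most $i+4$ letters to the alphabet. The space bounds
  remain valid if $i$ is part of the input, written in unary.
\end{theorem}

The proof uses no algorithm for finite words. Taking those
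of~\cite{dd} and~\cite{pzcomp} as black boxes, we obtain two consequences.

\begin{theorem}\label{thm:dec}
  For every $i\geq2$, the $\omega$-language separation and membership problems
  are decidable for \sic{i}, \pic{i} and \bsc{i}. So is the $\omega$-language
  covering problem for \bsc{i}.
\end{theorem}

\begin{corollary}\label{cor:complexity}
  The $\omega$-language separation problem is \textsc{PSpace}-complete for \sic2.
  For \bsc2, it is \textsc{PSpace}-hard and in \textsc{ExpTime}. Over a fixed
  alphabet, it is in \textsc{NL} for \sic2 and in \textsc{P} for \bsc2.
\end{corollary}

Section~\ref{sec:prelim} collects standard tools, and Section~\ref{sec:periods}
proves two lemmas on periods. The reductions for \sic{i} and \bsc{i} are given in
Sections~\ref{sec:sigma} and~\ref{sec:bsigma}. Section~\ref{sec:proofs} derives
the three statements above.

\section{Preliminaries}\label{sec:prelim}

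\subsection{B\"uchi Automata}

Let $p,q$ be states of a B\"uchi automaton. We write $\Ini(p)$ for the set of
words labeling a path from an initial state to $p$, and $\Path(p,q)$ for those
labeling a path from $p$ to $q$. We write $\Acc(p)$ for the set of nonempty words
labeling a loop at $p$ that visits an accepting state. These languages have NFAs
of linear size, and $\Path(p,p)$ and $\Acc(p)$ are closed under concatenation.
When there are several automata $\As_h$, we add the index $h$, and $Q_h$ is the
set of states of~$\As_h$.

A \emph{period} of an $\omega$-word $w$ is a nonempty word $e$ such that
$e^\infty$ is a suffix of $w$. If $w$ has a period, it is \emph{ultimately
periodic}. Every nonempty regular $\omega$-language contains such an
$\omega$-word. Applying the pigeonhole principle to an accepting run gives the
next fact.

\begin{fact}\label{fct:lasso}
  Let $w$ be accepted, and let $e_0$ be a period of $w$. There are a state $q$, a
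  word $u\in\Ini(q)$ and a power $e\in\Acc(q)$ of $e_0$ such that $w=ue^\infty$.
\end{fact}

We call $(u,e)$ a \emph{lasso} for $w$ at $q$. With a lasso, we fix the run that
reads $u$ and then repeats one accepting loop labeled $e$. Every suffix of $w$
has the form $se^\infty$, where this run is in state $q$ after~$s$.

\subsection{Logical Preorders}

Let $u,v$ be two words or two $\omega$-words. We write $u\lsi{k}{i}v$, and say
that $u$ is \emph{below} $v$, when $v$ satisfies all \sic{i} sentences of
quantifier rank at most $k$ that $u$ satisfies. The associated equivalence is
$\eqi{k}{i}$. Note that $\lsi{k}{0}$ always holds. There are finitely many
sentences of rank at most $k$ up to equivalence. Hence $\eqi{k}{i}$ has finite
index, and the set of elements above $u$ is defined by a \sic{i} sentence of rank
at most $k$, the \emph{type} of $u$.

\begin{lemma}\label{lem:crit}
  Let $L_1,\dots,L_m$ be regular languages or regular $\omega$-languages.
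  \begin{enumerate}
  \item $L_1$ is not \sic{i}-separable from $L_2$ iff for all $k$, there are
    $w_1\in L_1$ and $w_2\in L_2$ with $w_1\lsi{k}{i}w_2$.
  \item $(L_1,\dots,L_m)$ is not \bsc{i}-coverable iff for all $k$, there are
    pairwise $\eqi{k}{i}$-equivalent $w_h\in L_h$, for $1\leq h\leq m$.
  \end{enumerate}
  For $\omega$-languages, the $w_h$ may be chosen ultimately periodic.
\end{lemma}

\begin{proof}
  A separator of rank $k$ exists iff the upward closure of $L_1$ for $\lsi{k}{i}$
  avoids $L_2$. A cover of rank $k$ exists iff no $\eqi{k}{i}$-class meets all
  the $L_h$. The last claim holds since these classes are regular.
\end{proof}

The following properties are standard (see~\cite{pzqalt,ppz}). They are proved by
relativizing quantifiers or by Ehrenfeucht-Fra\"iss\'e games. We often use them
without mention.

\begin{lemma}\label{lem:standard}
  Let $i\geq0$ and $k\geq1$.
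  \begin{enumerate}
  \item If $u\lsi{k+1}{i}v$ then $u\lsi{k}{i}v$. If $u\lsi{k}{i+1}v$ then
    $u\eqi{k}{i}v$.
  \item \emph{(Composition)} The preorder $\lsi{k}{i}$ is compatible with finite
    and infinite concatenation.
  \item \emph{(Decomposition)} If $i\geq1$ and $u_0\cdots u_n\lsi{k+n}{i}v$, then
    $v=v_0\cdots v_n$ with $u_j\lsi{k}{i}v_j$ for all $j$. The last factors may
    be $\omega$-words.
  \item If $N\geq2^k$, then $u^N\eqi{k}{i}u^{N+1}$.
  \item Erasing all letters of a given subalphabet preserves $\lsi{k}{i}$.
  \item If $u$ is a scattered subword of a word $v$, then $u\lsi{k}{1}v$.
  \end{enumerate}
\end{lemma}

The next lemma is also known~\cite{pzqalt,ppz}. We recall its proof.

\begin{lemma}[Insertion]\label{lem:ins}
  Let $i\geq1$, $N\geq2^k$, and let $u$ be a nonempty word.
  \begin{enumerate}
  \item If $z\lsi{k}{i-1}u$, then $u^N\lsi{k}{i}u^Nzu^N$.
  \item If $t\lsi{k}{i-1}u^\infty$, then $u^\infty\lsi{k}{i}u^Nt$.
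  \end{enumerate}
\end{lemma}

\begin{proof}
  We use induction on $k$, the case $k=0$ being trivial. In both items, the
  right-hand side is $\lsi{k}{i-1}$-below the left-hand side, so \pic{i-1}
  sentences are transferred. It remains to treat a sentence $\exists x\,\varphi$,
  where $\varphi$ is \sic{i} of rank less than $k$. In the first item, it holds
  in $u^{2N+1}$. The copy of $u$ containing a witness has $N$ further copies on
  one side. By induction and composition, replacing these by $u^Nzu^N$ keeps
  $\varphi$ true. The resulting word is $\eqi{k}{i}$-equivalent to $u^Nzu^N$. In
  the second item, we replace by $u^Nt$ the suffix $u^\infty$ that follows the
  copy containing a witness.
\end{proof}

A nonempty word $e$ is \emph{$k$-idempotent} if $e\eqi{k}{i}ee$ for all $i$. Every
nonempty word has a $k$-idempotent power, and the powers of a $k$-idempotent word
are $k$-idempotent and equivalent to it. For $k$-idempotent $e$ and $i\geq1$,
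Lemma~\ref{lem:ins} yields
\begin{equation}\label{eq:ins}
  eze\lsi{k}{i-1}e\quad\Longrightarrow\quad e\lsi{k}{i}eze .
\end{equation}
The premise holds in particular when $z\lsi{k}{i-1}e$.

\subsection{Blocks and Tags}

Given a letter $\#$, a \emph{$\#$-block} of a word is a factor lying strictly
between two consecutive occurrences of $\#$.

\begin{lemma}\label{lem:blocks}
  Let $k\geq1$.
  \begin{enumerate}
  \item If $i\geq2$ and $x\lsi{k+2}{i}x'$, then each $\#$-block of $x$ is
    $\lsi{k}{i}$-below a $\#$-block of $x'$.
  \item If $i\geq1$ and $x_1\#\cdots\#x_n\lsi{k+n}{i}x'_1\#\cdots\#x'_n$, where
    $\#$ does not occur in the $x_j$ and $x'_j$, then $x_j\lsi{k}{i}x'_j$ for
    all $j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Quantify existentially over the relevant occurrences of $\#$, and relativize
  the type of the factor to the interval that they delimit. In the first item, we
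  add the \pic1 condition that the two occurrences are consecutive.
\end{proof}

We need marks that can be read at level $i$ but not at level $i-1$. They come
from the strictness of the hierarchy. We give a construction of linear size.

\begin{lemma}[Tags]\label{lem:tags}
  For each $i\geq1$, there are languages $T_0,T_1$ over an alphabet of $i$
  letters, with NFAs computable in logarithmic space from $i$ in unary, such
  that:
  \begin{enumerate}
  \item no word of $T_1$ is $\lsi{2i}{i}$-below a word of $T_0$;
  \item for all $k$, there are $\tau_0\in T_0$ and $\tau_1\in T_1$ with
    $\tau_0\lsi{k}{i}\tau_1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $i=1$, take $T_0=\{\varepsilon\}$ and $T_1=\{g\}$ for a letter $g$. Suppose
  that $T_0,T_1$ are built for $i$, together with a \sic{i} sentence $\psi$ of
  rank at most $2i$ that is true on $T_1$ and false on $T_0$. Add a new letter
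  $g$, let $\Gamma$ be the resulting alphabet, and set
  \[
    T'_0=(gT_1)^+g,\qquad T'_1=\Gamma^*gT_0\,g\Gamma^* .
  \]
  Each NFA gains two states. The \sic{i+1} sentence ``some $g$-block satisfies
  $\neg\psi$'' has rank at most $2i+2$. It is true on $T'_1$ and false on $T'_0$.
  If $\tau_0\lsi{k}{i}\tau_1$ and $N=2^k$, then Lemma~\ref{lem:ins} gives
  $(g\tau_1)^Ng\lsi{k}{i+1}(g\tau_1)^Ng\tau_0(g\tau_1)^Ng$.
\end{proof}

From now on, the alphabet of tags is disjoint from $A$, and
$\#,\dia,\$,\mathtt{1}$ are four new letters.

\section{Periods of $\omega$-Words}\label{sec:periods}

Both reductions rely on two lemmas, which turn inequalities between
$\omega$-words into inequalities between words. They hold uniformly at all
levels.

\begin{lemma}[Cancellation]\label{lem:cancel}
  Let $i\geq0$, and let $e,e'$ be $k$-idempotent words with $e\lsi{k}{i}e'$. If
  $ue^\infty\lsi{k+i}{i}u'(e')^\infty$, then $ue\lsi{k}{i}u'e'$.
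\end{lemma}

\begin{proof}
  We use induction on $i$. The case $i=0$ is trivial. For $i\geq1$, decomposition
  gives $u'(e')^\infty=xt$ with $ue\lsi{k+i-1}{i}x$ and
  $e^\infty\lsi{k+i-1}{i}t$. Choose $z$ such that $xz=u'(e')^n$ for some
  $n\geq1$. Then $t=z(e')^\infty$, so that
  $z(e')^\infty\lsi{k+i-1}{i-1}e^\infty$. Since $e'\lsi{k}{i-1}e$, induction
  gives $ze'\lsi{k}{i-1}e$. By~\eqref{eq:ins},
  \[
    ue\lsi{k}{i}ue\,ze'\,e\lsi{k}{i}xze'e'=u'(e')^{n+2}\eqi{k}{i}u'e'.\qedhere
  \]
\end{proof}

The second lemma makes precise the loss of one level described in the
introduction.

\begin{lemma}[Transfer of periods]\label{lem:period}
  Let $i\geq2$, and let $w\lsi{k+i+2}{i}w'$ be ultimately periodic. For every
  $k$-idempotent period $e$ of $w'$, there is a $k$-idempotent period $v$ of $w$
  with $e\lsi{k}{i-1}v$.
\end{lemma}

\begin{proof}
  Write $w=ug^\infty$. By decomposition, $g^\infty$ is $\lsi{k+i+1}{i}$-below a
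  suffix $se^\infty$ of $w'$. Hence $se^\infty\lsi{k+i+1}{i-1}g^\infty$. Set
  $\ell=k+i-2\geq k$. Decomposing along $s\cdot e\cdot e\cdot e^\infty$, we
  obtain
  \[
    g^\infty=s'e_1e_2t\quad\text{with}\quad
    e\lsi{\ell}{i-1}e_1,\quad e\lsi{\ell}{i-1}e_2,\quad
    e^\infty\lsi{\ell}{i-1}t .
  \]
  Let $x$ be a nonempty prefix of $e_2t$ whose length is a multiple of $|g|$ and
  is at least $|e_1e_2|$. By periodicity of $g^\infty$, we have $e_2t=x^\infty$,
  and $x$ ends with $e_1$. Thus $x$ is a period of $w$, and $x=e_2ze_1$ for some
  word $z$.

  We have $e^\infty\lsi{\ell}{i-1}x^\infty$, hence
  $e^\infty\eqi{\ell}{i-2}x^\infty$. Therefore
  $xe^\infty\eqi{\ell}{i-2}x^\infty\eqi{\ell}{i-2}e^\infty$, and
  Lemma~\ref{lem:cancel} gives $xe\lsi{k}{i-2}e$. Since $e_1$ and $e_2$ are
  $\eqi{k}{i-2}$-equivalent to $e$, this means that $eze\lsi{k}{i-2}e$.
  By~\eqref{eq:ins}, we get $e\lsi{k}{i-1}eze\lsi{k}{i-1}x$. Any $k$-idempotent
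  power $v$ of $x$ is then suitable.
\end{proof}

\section{A Reduction for \texorpdfstring{\sic{i}}{Sigma i}}\label{sec:sigma}

Fix $i\geq2$, the tags $T_0,T_1$ for level $i$, and B\"uchi automata
$\As_1,\As_2$ recognizing $L_1,L_2$. In this section, a \emph{profile} is a
triple $\pi=(p,q,q')\in Q_1\times Q_2\times Q_2$. We number the profiles from $1$
to $n_0$, and write $\mathtt{1}^\pi$ for the number of $\pi$ in unary. For each
profile, define
\begin{align*}
  V&=\big(\dia\,T_1\,\Acc_1(p)\big)^+\dia,\\
  Y&=\big(\dia\,T_1\,\Path_2(q,q)\big)^*\ \dia\,T_0\,\Path_2(q,q')\
     \big(\dia\,T_1\,\Path_2(q,q)\big)^*\dia,\\
  F&=\big(\dia\,T_0\,\Acc_2(q')\big)^+\dia .
\end{align*}
These languages depend on $\pi$. The output of the reduction is
\[
  \widehat L_1=\bigcup_\pi\mathtt{1}^\pi\,\$\,\Ini_1(p)\,\$\,(\#V)^+\#,\qquad
  \widehat L_2=\bigcup_\pi\mathtt{1}^\pi\,\$\,\Ini_2(q)\,\$\,
  (\#Y)^*\#F(\#Y)^*\#.
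\]

\begin{proposition}\label{prop:sigma}
  $L_1$ is \sic{i}-separable from $L_2$ if and only if $\widehat L_1$ is
  \sic{i}-separable from $\widehat L_2$.
\end{proposition}

We check the criterion of Lemma~\ref{lem:crit} in both directions. Throughout,
$N=2^k$.

\subsection{From Words to $\omega$-Words}

Let $k\geq\max(2i,n_0)$, and assume that a word of $\widehat L_1$ is
$\lsi{k+7}{i}$-below a word of $\widehat L_2$. We construct $w_1\in L_1$ and
$w_2\in L_2$ with $w_1\lsi{k}{i}w_2$.

By Lemma~\ref{lem:blocks}(2) applied to $\$$, the three components of the two
words are related by $\lsi{k+4}{i}$. The first components are then
$\eqi{k}{1}$-equivalent and have length at most $k$, so they are equal. Hence the
words are $\mathtt{1}^\pi\$r\$x_1$ and $\mathtt{1}^\pi\$r'\$x_2$ for a single
profile $\pi=(p,q,q')$, with $r\lsi{k}{i}r'$ and $x_1\lsi{k+4}{i}x_2$.

We call the $\#$-blocks \emph{segments}. Each $\dia$-block of a segment consists
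of a tag followed by a word over $A$, its \emph{content}. By erasing letters, an
inequality between two such blocks gives one between their tags and one between
their contents. Say that a word of $\Acc_1(p)$ is \emph{matched} if it is
$\lsi{k}{i}$-below a word of $\Path_2(q,q)$. A product of matched words is
matched.

Each segment $\sigma$ of $x_1$ is $\lsi{k+2}{i}$-below a segment $\sigma'$ of
$x_2$, and each $\dia$-block of $\sigma$ is $\lsi{k}{i}$-below a $\dia$-block of
$\sigma'$. By Lemma~\ref{lem:tags}(1), the latter block has its tag in $T_1$. It
follows that $\sigma'\in Y$, and that all contents in $x_1$ are matched. We claim
that there are $s\in\Path_2(q,q')$, $f\in\Acc_2(q')$ and matched words $v',v''$
such that
\begin{equation}\label{eq:weak}
  s\lsi{k}{i-1}v',\qquad v'\lsi{k}{i-2}f,\qquad f\lsi{k}{i-1}v''.
\end{equation}

If $i=2$, let $v'=v''$ be the product of all contents in $x_1$. Let $s$ and $f$
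be any contents in $x_2$ from $\Path_2(q,q')$ and $\Acc_2(q')$, respectively.
Then \eqref{eq:weak} follows from $x_2\lsi{k}{1}x_1$.

Let now $i\geq3$, and let $\varphi\in F$ be the segment of $x_2$ given by the
factor $\#F$. Since $x_2\lsi{k+4}{i-1}x_1$, we have
$\varphi\lsi{k+2}{i-1}\sigma$ for some segment $\sigma$ of $x_1$. Let
$\sigma'\in Y$ be as above, and let $s$ be its content with a tag in $T_0$. From
$\sigma'\lsi{k+2}{i-1}\sigma$, we get a content $v'$ of $\sigma$ with
$s\lsi{k}{i-1}v'$. Next, $\sigma\lsi{k+2}{i-2}\varphi$. If $i\geq4$, then $v'$ is
$\lsi{k}{i-2}$-below some content $f$ of $\varphi$. If $i=3$, the same holds with
$f$ the product of all contents of $\varphi$. Finally, each content of $\varphi$
is $\lsi{k}{i-1}$-below a content of $\sigma$. So in both cases, $f$ is
$\lsi{k}{i-1}$-below a matched word $v''$. This proves the claim.

Set $v=v'(v'')^{2N}$. This word is matched, so $v\lsi{k}{i}y$ for some
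$y\in\Path_2(q,q)$. By~\eqref{eq:weak} and Lemma~\ref{lem:ins},
$f^N\lsi{k}{i-1}f^Nv'f^N\lsi{k}{i-1}(v'')^Nv'(v'')^N$. Therefore,
\[
  sf^\infty=sf^N(f^N)^\infty\lsi{k}{i-1}
  v'(v'')^N\big((v'')^Nv'(v'')^N\big)^\infty=v^\infty .
\]
Applying Lemma~\ref{lem:ins} again, we get
$rv^\infty\lsi{k}{i}rv^Nsf^\infty\lsi{k}{i}r'y^Nsf^\infty$. The first
$\omega$-word is in $L_1$ and the last one is in $L_2$.\qed

\subsection{From $\omega$-Words to Words}

We first show that inequalities between $\omega$-words can be put in a normal
form. It plays at all levels the role that the descriptions of \sic2- and
\sic3-chains play in~\cite{ppz}.

\begin{lemma}\label{lem:nfsigma}
  Let $w_1\in L_1$ and $w_2\in L_2$ be ultimately periodic, with
  $w_1\lsi{K}{i}w_2$ for $K=k+i+|Q_2|+2$. There are a profile $(p,q,q')$ and
  words $r\in\Ini_1(p)$, $v\in\Acc_1(p)$, $r'\in\Ini_2(q)$, $y\in\Path_2(q,q)$,
  $s\in\Path_2(q,q')$ and $f\in\Acc_2(q')$ such that
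  \[
    r\lsi{k}{i}r',\qquad v\lsi{k}{i}y,\qquad
    s\lsi{k}{i-1}v,\qquad f\lsi{k}{i-1}v .
  \]
\end{lemma}

\begin{proof}
  Fix a lasso $(u_2,f)$ for $w_2$ at a state $q'$, with $f$ $k$-idempotent. By
  Lemma~\ref{lem:period} and Fact~\ref{fct:lasso}, $w_1$ has a lasso $(u_1,v)$ at
  a state $p$, with $v$ $k$-idempotent and $f\lsi{k}{i-1}v$. Let $n=|Q_2|$ and
  $\ell=k+i+1$. By decomposition, $w_2=z_0z_1\cdots z_nt$ with
  $u_1\lsi{\ell}{i}z_0$, $v\lsi{\ell}{i}z_j$ for $j\geq1$, and
  $v^\infty\lsi{\ell}{i}t$.

  For some $a<b$, the run on $w_2$ is in the same state $q$ after $z_a$ and after
  $z_b$. Set $r=u_1v^a$, $r'=z_0\cdots z_a$ and $y=z_{a+1}\cdots z_b$. Then
  $r\lsi{k}{i}r'$ and $v\eqi{k}{i}v^{b-a}\lsi{k}{i}y$. The suffix following $z_b$
  is $\lsi{\ell}{i}$-above $v^\infty$, and it has the form $s_0f^\infty$ with
  $s_0\in\Path_2(q,q')$. Hence $s_0f^\infty\lsi{\ell}{i-1}v^\infty$. By
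  Lemma~\ref{lem:cancel}, $s=s_0f$ satisfies $s\lsi{k}{i-1}v$.
\end{proof}

Take the profile $\pi$ and the words of Lemma~\ref{lem:nfsigma}, and tags
$\tau_0\lsi{k}{i}\tau_1$ from Lemma~\ref{lem:tags}(2). Define
\[
  \sigma=(\dia\tau_1v)^N\dia\in V,\qquad
  \sigma'=(\dia\tau_1y)^N\dia\tau_0s(\dia\tau_1y)^N\dia\in Y,\qquad
  \varphi=(\dia\tau_0f)^N\dia\in F.
\]
Since $\dia\tau_0s\lsi{k}{i-1}\dia\tau_1v$ and $v\lsi{k}{i}y$,
Lemma~\ref{lem:ins} gives $\sigma\lsi{k}{i}\sigma'$. By composition,
$\varphi\lsi{k}{i-1}\sigma$. One more insertion gives
\[
  \mathtt{1}^\pi\$r\$(\#\sigma)^N\#\ \lsi{k}{i}\
  \mathtt{1}^\pi\$r'\$(\#\sigma')^N\#\varphi(\#\sigma')^N\# .
\]
These words belong to $\widehat L_1$ and $\widehat L_2$. This completes the proof
of Proposition~\ref{prop:sigma}.\qed

\section{A Reduction for \texorpdfstring{\bsc{i}}{B-Sigma i}}\label{sec:bsigma}

Fix $i\geq2$, the tags $T_0,T_1$ for level $i$, and B\"uchi automata
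$\As_1,\dots,\As_m$ recognizing $L_1,\dots,L_m$, with $m\geq2$. Unless stated
otherwise, the indices $j,h,a$ range over $\{1,\dots,m\}$. A \emph{profile} $\pi$
now consists of states $p_{j,h}\in Q_h$ and $q_h\in Q_h$. We set
$p_{0,h}=p_{m,h}$. As before, profiles are numbered from $1$ to $n_0$, and
$N=2^k$.

The intended picture is as follows. Each $\As_h$ has a cycle through
$p_{0,h},p_{1,h},\dots,p_{m,h}$, with a loop at each of these states, and all the
automata read equivalent words along their cycles. The automaton $\As_j$ may
leave its cycle at $p_{j-1,j}$ and reach an accepting loop at $q_j$.

\head{Records.} A \emph{record} with \emph{signature}
$U\subseteq\{0,\dots,m+1,*\}$ and \emph{content} $(z_1,\dots,z_m)\in(A^*)^m$ is a
word
\[
  \theta_0\dia\theta_1\dia\cdots\dia\theta_{m+1}\dia\theta_*\dia
  z_1\dia\cdots\dia z_m ,
\]
where $\theta_\xi\in T_1$ if $\xi\in U$, and $\theta_\xi\in T_0$ otherwise. We
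write $\langle U;Z_1,\dots,Z_m\rangle$ for the set of words $\#\rho$ such that
$\rho$ is a record of signature $U$ with content in $Z_1\times\cdots\times Z_m$.
For each profile, define
\begin{align*}
  C_h&=\langle\{0,*\};\ \Path_h(p_{0,h},p_{1,h}),\dots,
       \Path_h(p_{m-1,h},p_{m,h})\rangle,\\
  S&=\langle\{0\};\ \Path_1(p_{0,1},q_1),\dots,\Path_m(p_{m-1,m},q_m)\rangle,\\
  D_{j,h}&=\langle\{j,*\};\ \Path_h(p_{j,h},p_{j,h}),\dots,
       \Path_h(p_{j,h},p_{j,h})\rangle,\\
  F_j&=\langle\{j\};\ \Acc_j(q_j),\dots,\Acc_j(q_j)\rangle,\\
  E&=\langle\{m+1\};\ A^*,\dots,A^*\rangle .
\end{align*}
Let $D_h=\bigcup_jD_{j,h}$. Let $S_1=S$, and $S_h=\{\varepsilon\}$ for $h\geq2$.
The output of the reduction is
\[
  \widehat L_h=\bigcup_\pi\mathtt{1}^\pi\,\$\,\Ini_h(p_{0,h})\,\$\,X^\pi_h,
  \quad\text{where}\quad
  X^\pi_h=(C_h\cup D_h)^*\,C_h\,S_h\,F_h^+\,E\,(E\cup D_h)^*\,\# .
\]
The factor in $F_h^+$, together with the $\#$ that follows it, is the
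\emph{middle} of a word of $X^\pi_h$. A sentence of level $i$ can select a
position on each side of the middle, and so it can inspect the middle at level
$i-1$. In the words that we shall build, it learns nothing more, because the
records of the middle are dominated by starred records on both sides.

\begin{proposition}\label{prop:bsigma}
  $(L_1,\dots,L_m)$ is \bsc{i}-coverable if and only if
  $(\widehat L_1,\dots,\widehat L_m)$ is.
\end{proposition}

Both directions go through the same notion. A \emph{$k$-pattern} consists of a
profile and of words
\begin{gather*}
  r_h\in\Ini_h(p_{0,h}),\qquad c_{j,h}\in\Path_h(p_{j-1,h},p_{j,h}),\qquad
  d^{(a)}_{j,h}\in\Path_h(p_{j,h},p_{j,h}),\\
  s_j\in\Path_j(p_{j-1,j},q_j),\qquad f^{(a)}_j\in\Acc_j(q_j),
\end{gather*}
satisfying the following conditions for all indices:
\begin{enumerate}[label=(P\arabic*)]
\item the $\eqi{k}{i}$-classes of $r_h$, $c_{j,h}$ and $d^{(a)}_{j,h}$ do not
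  depend on $h$;
\item $s_j\lsi{k}{i}c_{j,h}$ and $f^{(a)}_j\lsi{k}{i}d^{(a)}_{j,h}$;
\item $f^{(a)}_j\eqi{k}{i-1}f^{(a)}_1$ and $s_a\lsi{k}{i-1}f^{(a)}_1$.
\end{enumerate}
It is \emph{uniform} if all the words $s_j$ and $f^{(a)}_j$ are
$\eqi{k}{i-1}$-equivalent. By Lemma~\ref{lem:crit}, the four lemmas below
together prove Proposition~\ref{prop:bsigma}.

\subsection{From Words to $\omega$-Words}

\begin{lemma}\label{lem:wordpat}
  Let $k\geq\max(2i,n_0)$. If $\widehat L_1,\dots,\widehat L_m$ contain pairwise
  $\eqi{k+2m+12}{i}$-equivalent words, then there is a $k$-pattern.
\end{lemma}

\begin{proof}
  Set $\ell=k+2m+3$. As in Section~\ref{sec:sigma}, the words have the form
  $\mathtt{1}^\pi\$r_h\$x_h$ for a single profile $\pi$. The $r_h$ are
  $\eqi{k}{i}$-equivalent, and the $x_h\in X^\pi_h$ are
  $\eqi{\ell+6}{i}$-equivalent. Records have $2m+3$ fields. So by
  Lemma~\ref{lem:blocks}(2), an inequality of rank $\ell$ between records, at
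  level $i$ or $i-1$, holds field by field at rank $k$. At level $i$, it also
  implies inclusion of the signatures, by Lemma~\ref{lem:tags}(1).

  \head{Records without a star.} Let $\rho$ be a record of signature $\{j\}$,
  with $0\leq j\leq m$, occurring in one of the words $x_h$. No other of these
  words has a record of that signature. By Lemma~\ref{lem:blocks}(1), $\rho$ is
  therefore $\lsi{\ell}{i}$-below a record of signature $\{j,*\}$. Among the
  records of $x_1,\dots,x_m$ above the latter, choose a maximal one. Each $x_h$
  has a record above it, which is equivalent to it by maximality. Thus $\rho$ is
  below $m$ pairwise equivalent records of signature $\{j,*\}$, one in
  each~$x_h$.

  Apply this to the record of $x_1$ that comes from $S$, which we call $\rho_0$.
  We obtain words $s_j$ and $c_{j,h}$ satisfying (P1) and (P2). Say that
  $f\in\Acc_j(q_j)$ is \emph{$j$-matched} if it is $\lsi{k}{i}$-below pairwise
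  $\eqi{k}{i}$-equivalent words $d_h\in\Path_h(p_{j,h},p_{j,h})$. Products of
  $j$-matched words are $j$-matched. By the same argument, all content fields in
  the middle of $x_j$ are $j$-matched. It remains to find $j$-matched words
  $f^{(a)}_j$ satisfying (P3).

  \head{Comparing the middles.} Let $\mu_h$ be the middle of $x_h$. Consider the
  sentence stating that there are two $\#$-blocks, the first one to the left of
  the second, such that:
  \begin{itemize}[label=--]
  \item they are $\lsi{\ell}{i}$-above the records that precede and follow
    $\mu_h$ in $x_h$, respectively;
  \item the factor between them is $\lsi{\ell+2}{i}$-above $\mu_h$.
  \end{itemize}
  It is a \sic{i} sentence of rank at most $\ell+6$ that holds in $x_h$. Hence it
  holds in each $x_{h'}$, where it yields a factor $\nu$ with
  $\nu\lsi{\ell+2}{i-1}\mu_h$. The signature of the record before $\nu$ contains
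  $0$, and that of the record after $\nu$ contains $m+1$. By the definition of
  $X^\pi_{h'}$, the factor $\nu$ contains $\mu_{h'}$. If $h=2$ and $h'=1$, the
  record before $\nu$ has signature $\{0,*\}$, so $\nu$ also contains
  $\#\rho_0\#$.

  Assume that $i\geq3$. By Lemma~\ref{lem:blocks}(1) at level $i-1$, every record
  of any middle is $\lsi{\ell}{i-1}$-below a record of every middle, and $\rho_0$
  is below a record of $\mu_2$. Among the records of the middles that are above
  $\rho_0$, choose a maximal one. Each $\mu_j$ has a record that is
  $\eqi{\ell}{i-1}$-equivalent to it. Its content
  $(f^{(1)}_j,\dots,f^{(m)}_j)$ satisfies (P3).

  Assume that $i=2$. The inequalities above show that all middles use the same
  set $B$ of letters from $A$, and that $s_a\in B^*$ for all $a$. Let $g_j$ be
  the product of all content fields of $\mu_j$, and set $f^{(a)}_j=g_j^N$. Every
  word of $B^*$ is a subword of a power of $g_j$, so it is $\lsi{k}{1}$-below
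  $g_j^N$. This gives (P3).
\end{proof}

\begin{lemma}\label{lem:patomega}
  If there is a $k$-pattern, then $L_1,\dots,L_m$ contain pairwise
  $\eqi{k}{i}$-equivalent $\omega$-words.
\end{lemma}

\begin{proof}
  Read the upper indices cyclically, starting from $j+1$, and define
  \begin{gather*}
    f_j=f_j^{(j+1)}\cdots f_j^{(m)}f_j^{(1)}\cdots f_j^{(j)},\qquad
    d_{j,h}=d_{j,h}^{(j+1)}\cdots d_{j,h}^{(m)}d_{j,h}^{(1)}\cdots d_{j,h}^{(j)},\\
    g_{j,h}=c_{j,h}(d_{j,h})^N,\qquad y_h=g_{1,h}\cdots g_{m,h},\qquad
    t_h=g_{1,h}\cdots g_{h-1,h}\,s_hf_h^\infty .
  \end{gather*}
  The word $y_h$ labels a loop at $p_{0,h}$, so $r_hy_h^Nt_h\in L_h$. By (P1),
  the class of $r_hy_h^\infty$ does not depend on $h$. It thus suffices to prove
  that $y_h^Nt_h\eqi{k}{i}y_h^\infty$.

  By (P2) and (P3), both $c_{a,h}$ and $d^{(a)}_{j,h}$ are $\lsi{k}{i-1}$-below
  $f_h^{(a)}$. Let us assign the index $a$ to these words. The $\omega$-word
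  $t=g_{h+1,h}\cdots g_{m,h}\,y_h^\infty$ is a product of such words, and their
  indices are $h+1,h+2,\dots$ modulo $m$. Therefore $t\lsi{k}{i-1}f_h^\infty$. By
  Lemma~\ref{lem:ins} and (P2),
  \[
    s_hf_h^\infty\lsi{k}{i}s_hf_h^Nt\lsi{k}{i}c_{h,h}(d_{h,h})^Nt=g_{h,h}t .
  \]
  Hence $t_h\lsi{k}{i}y_h^\infty$, which gives $y_h^Nt_h\lsi{k}{i}y_h^\infty$. In
  particular $t_h\lsi{k}{i-1}y_h^\infty$, and Lemma~\ref{lem:ins} gives the
  reverse inequality $y_h^\infty\lsi{k}{i}y_h^Nt_h$.
\end{proof}

\subsection{From $\omega$-Words to Words}

We begin with the main step, which is the analogue of Lemma~\ref{lem:nfsigma}.
Let $P=|Q_1|\cdots|Q_m|$.

\begin{lemma}\label{lem:omegapat}
  Let $K=k+2i+2+m(P+1)^2$. If there are pairwise $\eqi{K}{i}$-equivalent
  ultimately periodic $\omega$-words $w_h\in L_h$, then there is a uniform
  $k$-pattern.
\end{lemma}

\begin{proof}
  Set $\ell=k+i$.

  \head{Aligning the periods.} Among the $\ell$-idempotent periods of
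  $w_1,\dots,w_m$, choose one that is maximal for $\lsi{\ell}{i-1}$. By
  Lemma~\ref{lem:period}, each $w_h$ has an $\ell$-idempotent period above it,
  hence equivalent to it. By Fact~\ref{fct:lasso}, we may fix for each $w_h$ a
  lasso $(u_h,e_h)$ at a state $q_h$, where the $e_h$ are $\ell$-idempotent and
  pairwise $\eqi{\ell}{i-1}$-equivalent.

  \head{A common factorization.} A \emph{factorization} is a tuple
  $(z_1,\dots,z_n;t)$ whose product is one of the $w_h$. We compare
  factorizations of the same length componentwise, using $\lsi{\ell}{i}$. Ours
  will satisfy $n\leq1+m(P+1)^2\leq K-\ell$. By decomposition, each of them is
  below a factorization of every $w_h$. Consequently, a \emph{maximal}
  factorization is equivalent to a factorization of every $w_h$.

  We define maximal factorizations $\Phi_0,\dots,\Phi_{m(P+1)}$. Let $\Phi_0$ be
  maximal above $(u_1;e_1^\infty)$. Given $\Phi_{n-1}$, let $j=j(n)$ be the index
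  congruent to $n$ modulo $m$. Take a factorization of $w_j$ equivalent to
  $\Phi_{n-1}$, and write its last component as $g_ne_j^\infty$. Split this
  component into
  \[
    (g_ne_j,\underbrace{e_j,\dots,e_j}_{P\text{ times}};e_j^\infty),
  \]
  and let $\Phi_n$ be maximal above the result. Multiplying together the last
  $P+2$ components of $\Phi_n$ gives a factorization above $\Phi_{n-1}$, hence
  equivalent to $\Phi_{n-1}$. In other words, later steps change neither the
  classes of the components already built, nor those of the suffixes following
  them.

  Realizing the last factorization in each $w_h$, we obtain
  \[
    w_h=z_h\Bigg(\prod_{n=1}^{m(P+1)}
      \gamma_{n,h}\,\delta_{n,1,h}\cdots\delta_{n,P,h}\Bigg)t_h ,
  \]
  where the $\eqi{\ell}{i}$-class of each factor is independent of $h$. We call
  the words $\gamma_{n,h}$ and $\delta_{n,b,h}$ the \emph{pieces of stage $n$}.
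  With $j=j(n)$, they have the following properties:
  \begin{enumerate}[label=(\roman*)]
  \item $g_ne_j\lsi{\ell}{i}\gamma_{n,h}$, and $e_j\lsi{\ell}{i}\delta_{n,b,h}$
    for $1\leq b\leq P$;
  \item the suffix of $w_h$ starting with $\gamma_{n,h}$ is
    $\eqi{\ell}{i}$-equivalent to $g_ne_j^\infty$;
  \item every nonempty product of pieces is $\eqi{k}{i-1}$-equivalent to $e_1$.
  \end{enumerate}
  Only (iii) needs a proof. The last component of $\Phi_{n-1}$ is above
  $e_{j'}^\infty$ for some $j'$. Hence
  $g_ne_j^\infty\eqi{\ell}{i-1}e_{j'}^\infty\eqi{\ell}{i-1}e_j^\infty$. By
  Lemma~\ref{lem:cancel}, $g_ne_j\eqi{k}{i-1}e_j$. Now (iii) follows from (i) and
  the idempotency of $e_1$.

  \head{Extracting the pattern.} The end of each piece determines a tuple in
  $Q_1\times\cdots\times Q_m$, made of the states reached there by the $m$ runs.
  Two of the $P+1$ pieces of stage $n$ determine the same tuple $\bar p_n$.
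  Between their ends, we read in each $w_h$ a nonempty product of pieces
  $\delta_{n,b,h}$, which we call the \emph{loop of stage $n$}. By the pigeonhole
  principle again, $\bar p_{n_1}=\bar p_{n_2}$ for two multiples $n_1<n_2$ of
  $m$. Set $N_j=n_1+j$ for $0\leq j<m$, and $N_m=n_2$. We define:
  \begin{itemize}[label=--]
  \item $(p_{j,1},\dots,p_{j,m})=\bar p_{N_j}$, so that $p_{0,h}=p_{m,h}$;
  \item $r_h$ as the prefix of $w_h$ up to the end of the loop of stage $N_0$;
  \item $c_{j,h}$ as the factor of $w_h$ from the end of the loop of stage
    $N_{j-1}$ to the end of the loop of stage $N_j$;
  \item $d^{(a)}_{j,h}$ as the loop of stage $N_j$ in $w_h$, and $f^{(a)}_j=e_j$,
    for all $a$.
  \end{itemize}
  Then (P1) holds, and $f^{(a)}_j\lsi{k}{i}d^{(a)}_{j,h}$ by (i).

  It remains to define $s_j$. Let $n=n_1+j$, so that $j(n)=j$. We have
  $c_{j,j}=\lambda\gamma_{n,j}\nu\delta$, where $\lambda$ and $\nu$ are possibly
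  empty products of pieces, and $\delta$ is a piece above $e_j$. Write the suffix
  of $w_j$ starting with $\gamma_{n,j}$ as $ge_j^\infty$, where the run is in
  state $q_j$ after $g$. Set $s_j=\lambda ge_j$, which belongs to
  $\Path_j(p_{j-1,j},q_j)$. By (ii) and Lemma~\ref{lem:cancel},
  $ge_j\lsi{k}{i}g_ne_j$. By (iii) and~\eqref{eq:ins},
  $e_j\lsi{k}{i}e_j\nu e_j$. Using (i), we conclude that
  \[
    s_j\lsi{k}{i}\lambda g_ne_j\lsi{k}{i}\lambda g_ne_j\nu e_j\lsi{k}{i}
    \lambda\gamma_{n,j}\nu\delta=c_{j,j}.
  \]
  This proves (P2). It also gives $s_j\eqi{k}{i-1}c_{j,j}\eqi{k}{i-1}e_1$. So
  (P3) holds and the pattern is uniform.
\end{proof}

\begin{lemma}\label{lem:patword}
  If there is a uniform $k$-pattern, then $\widehat L_1,\dots,\widehat L_m$
  contain pairwise $\eqi{k}{i}$-equivalent words.
\end{lemma}

\begin{proof}
  Let $\pi$ be the profile of the pattern. By (P1), it suffices to find pairwise
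  equivalent words $x_h\in X^\pi_h$. Fix tags $\tau_0\lsi{k}{i}\tau_1$. Using
  only these two tags, we form the words
  \begin{align*}
    \varphi_0&\in S\text{ with content }(s_j)_j, &
    \beta_{0,h}&\in C_h\text{ with content }(c_{j,h})_j,\\
    \varphi_j&\in F_j\text{ with content }(f^{(a)}_j)_a, &
    \beta_{j,h}&\in D_{j,h}\text{ with content }(d^{(a)}_{j,h})_a,
  \end{align*}
  and $\eta\in E$ with content $(f^{(a)}_1)_a$. For $0\leq j\leq m$, the
  $\eqi{k}{i}$-class of $\beta_{j,h}$ does not depend on $h$. We write $\beta_j$
  for it, with the convention that $\beta_{j,h}$ is used inside $x_h$. By (P2),
  $\varphi_j\lsi{k}{i}\beta_j$. By uniformity, and since
  $\tau_0\eqi{k}{i-1}\tau_1$, all the words $\varphi_j,\beta_j,\eta$ are
  $\eqi{k}{i-1}$-equivalent. Define
  \begin{gather*}
    \Lambda_j=\beta_0\beta_0\beta_j^N,\qquad R_j=\beta_j^N\eta,\qquad
    \Lambda=\Lambda_1\cdots\Lambda_m,\qquad R=R_1\cdots R_m,\\
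    \kappa_1=\beta_0\varphi_0\varphi_1^N\eta,\qquad
    \kappa_h=\beta_0\beta_0\varphi_h^N\eta\quad\text{for }h\geq2,\\
    x_h=\Lambda^N\,\Lambda_1\cdots\Lambda_{h-1}\ \kappa_h\
        R_{h+1}\cdots R_m\,R^N\#\ \in X^\pi_h .
  \end{gather*}
  Let $z$ be any product of the words $\varphi_j,\beta_j,\eta$. Then
  $\varphi_h^Nz\varphi_h^N\eqi{k}{i-1}\varphi_h^N$. So by~\eqref{eq:ins},
  $\varphi_h^N\lsi{k}{i}\beta_h^Nz\beta_h^N$, and therefore
  $\kappa_h\lsi{k}{i}\Lambda_hzR_h$. Given another index $h'$, choose
  \[
    z=\Lambda_{h+1}\cdots\Lambda_m\ \Lambda_1\cdots\Lambda_{h'-1}\ \kappa_{h'}\
      R_{h'+1}\cdots R_m\ R_1\cdots R_{h-1}.
  \]
  We obtain
  \[
    x_h\lsi{k}{i}\Lambda^{N+1}\Lambda_1\cdots\Lambda_{h'-1}\ \kappa_{h'}\
    R_{h'+1}\cdots R_m\,R^{N+1}\#\eqi{k}{i}x_{h'} .
  \]
  As $h$ and $h'$ are arbitrary, the words $x_h$ are pairwise equivalent.
\end{proof}

\section{Equivalence, Decidability and Complexity}\label{sec:proofs}

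\subsection{Proof of Theorem~\ref{thm:main}}

Propositions~\ref{prop:sigma} and~\ref{prop:bsigma} reduce the $\omega$-language
problems to the language problems. The new letters are $\#,\dia,\$,\mathtt{1}$
and the $i$ letters of the tags. For fixed $m$, there are polynomially many
profiles. For each profile, the output is given by a fixed regular expression
over $T_0$, $T_1$, the word $\mathtt{1}^\pi$, the language $A^*$ and the languages
$\Ini$, $\Path$, $\Acc$. Hence NFAs for the $\widehat L_h$ can be written in
logarithmic space.

Conversely, map each language $L$ to the $\omega$-language $L\$^\infty$. By
composition and erasure, $u\lsi{k}{i}v$ if and only if
$u\$^\infty\lsi{k}{i}v\$^\infty$. By Lemma~\ref{lem:crit}, this map preserves and
reflects separability and coverability.\qed

\begin{remark}
  For separation, the ranks used in Sections~\ref{sec:sigma}
  and~\ref{sec:bsigma} exceed $k$ by at most a polynomial in $i$ and the number
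  of states. So the least quantifier ranks of separators for $(L_1,L_2)$ and for
  $(\widehat L_1,\widehat L_2)$ differ by at most such a polynomial.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:dec}}

Level $i$ of the dot-depth hierarchy is the class \bsc{i} for the signature
enriched with successor, minimum and maximum~\cite{thomas}. We use the following
result.

\begin{theorem}[\cite{dd}]\label{thm:dd}
  For every integer $i\geq1$, the language covering problem is decidable for
  level $i$ of the dot-depth hierarchy.
\end{theorem}

Two routine steps bring it to the form that we need.

\head{Removing the successor.} Let $\Box$ be a new letter. For a language $L$,
let $\widetilde L$ consist of the nonempty words that fall into $L$ when $\Box$
is erased. If $(L_1,\dots,L_m)$ is \bsc{i}-coverable, then by relativization
$(\widetilde L_1,\dots,\widetilde L_m)$ is coverable at dot-depth $i$.

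For the converse, pad each word $a_1\cdots a_n$ into
$\Box^Ma_1\Box^M\cdots a_n\Box^M$. For $M$ large with respect to $k$, we may
replace each factor $\Box^M$ by a word of order type $\omega+\omega^*$ without
affecting the enriched sentences of rank $k$. The result is the ordered sum of a
copy of $\omega$, one copy of $\mathbb Z$ for each letter $a_j$, and a copy of
$\omega^*$. Positions in different summands are never consecutive. Hence a
winning strategy in the Ehrenfeucht-Fra\"iss\'e game on two words lifts to these
sums for the enriched signature, by copying positions inside summands. Thus
padding maps $\eqi{k}{i}$-equivalent words to words that are equivalent at
dot-depth $i$ and rank $k$. By Lemma~\ref{lem:crit} and Theorem~\ref{thm:dd}, the
language covering problem for \bsc{i} is decidable.

\head{From \bsc{i} to \sic{i}.} A reduction of this kind appears at level two
in~\cite[Proposition~23]{pzcomp}. Given languages $L_1,L_2$ and $i\geq2$, let
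\[
  H_1=(\#L_2)^*\#L_1(\#L_2)^*\#,\qquad H_2=(\#L_2)^+\# .
\]
If $u\in L_1$ and $v\in L_2$ satisfy $u\lsi{k}{i}v$, then composition and
Lemma~\ref{lem:ins} give $(\#v)^N\#u(\#v)^N\#\eqi{k}{i}(\#v)^N\#$ for $N=2^k$.
Conversely, if $H_1$ and $H_2$ contain $\eqi{k+2}{i}$-equivalent words, then
Lemma~\ref{lem:blocks}(1) yields such $u$ and $v$. So $L_1$ is \sic{i}-separable
from $L_2$ iff $H_1$ is \bsc{i}-separable from $H_2$.

\medskip
Theorem~\ref{thm:main} now gives the decidability of \sic{i}-separation and
\bsc{i}-covering for $\omega$-languages. Separation for \pic{i} is separation for
\sic{i} with the inputs exchanged. Membership follows because B\"uchi automata
can be complemented effectively.\qed

\subsection{Proof of Corollary~\ref{cor:complexity}}

Over words, \sic2 and \bsc2 are the levels $3/2$ and $2$ of the
Straubing-Th\'erien hierarchy. They are also the levels $1/2$ and $1$ of the
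concatenation hierarchy whose basis is the finite class of alphabet testable
languages~\cite{ps}. Place and Zeitoun~\cite{pzcomp} prove the following for
NFAs. Separation is \textsc{PSpace}-complete for Straubing-Th\'erien level $3/2$.
For level $2$, it is \textsc{PSpace}-hard and in \textsc{ExpTime}. Over a fixed
alphabet, it is in \textsc{NL} for level $1/2$ and in \textsc{P} for level $1$ of
any finitely based hierarchy. All these bounds transfer through
Theorem~\ref{thm:main}, whose reductions add at most six letters when $i=2$.\qed

\section{Conclusion}

For \sic{i} and \bsc{i} with $i\geq2$, separation has the same complexity over
infinite and over finite words, and it is decidable. Place and
Zeitoun~\cite{pzsucc} reduce separation for $\sic{i}(<,+1)$ and $\bsc{i}(<,+1)$
over $\omega$-words to separation for \sic{i} and \bsc{i}. Therefore, separation
and membership are also decidable for all these levels when the successor is
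available.

Determining the exact complexity of separation at a given level is now a question
about finite words only. Two questions remain specific to $\omega$-words. Our
reduction for covering is exponential in the number of inputs, and we do not know
whether this can be avoided. We have also not treated covering for \sic{i} with
more than two inputs.

\end{document}
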